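\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Superquadratically Many Flip Events\\ in Straight Skeleton Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper concerns the straight skeleton algorithm of Aichholzer and
Aurenhammer, which maintains a triangulation of a shrinking polygon and flips a
diagonal whenever a vertex runs into it. The number of flips is $O(n^3)$ and can
be $\Omega(n^2)$, and it has been open whether it is always $O(n^2)$. We show
that it is not. We first consider points with unrestricted linear motions, for
which the same update rule can cause $\Omega(n^{5/2})$ flips. Next, we study
polygons whose vertices move vertically with constant accelerations. Finally, we
simulate these motions by ordinary unit-speed wavefronts. We obtain $x$-monotone
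polygons on which the algorithm performs $\Omega(n^2\log n/\log\log n)$ flips
before its first edge or split event, whatever the initial triangulation.
\end{abstract}

\section{Introduction}

Let the edges of a simple polygon move inward at unit speed, each staying
parallel to its original position. The moving boundary is called the
\emph{wavefront}, and the paths of its vertices form the \emph{straight
skeleton}~\cite{AAAG}. The wavefront changes combinatorially at an \emph{edge
event}, when an edge shrinks to a point, and at a \emph{split event}, when a
reflex vertex hits an edge. A polygon with $n$ vertices has only $O(n)$ such
events. The difficulty lies in finding them.

In 1996, Aichholzer and Aurenhammer~\cite{AA} proposed to find them by
maintaining a triangulation of the region not yet swept by the wavefront. Every
edge or split event is then announced by the collapse of a triangle. However, a
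triangle also collapses when a vertex reaches a diagonal. At such a \emph{flip
event} the algorithm flips the diagonal and continues, without producing any part
of the skeleton. With $F$ flip events, it takes $O((n^2+F)\log n)$ time.

Three points moving at constant velocities are collinear at most twice, unless
they are always collinear, and so $F=O(n^3)$. The worst examples known have had
$F=\Theta(n^2)$. This has left open the question of whether any input and initial
triangulation can cause more than a quadratic number of flip
events~\cite{HH,PHH}. We answer this question.

\subsection{Related Prior Work}

The closest earlier work is that of Huber and Held~\cite{HH}. They showed that
$\Omega(n)$ diagonals can each reappear $\Omega(n)$ times, and that there are
polygons for which every triangulation leads to $\Omega(n^2)$ flip events. They
also showed that flip events can be avoided by adding suitable Steiner points.
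Palfrader, Held, and Huber~\cite{PHH} extended the algorithm to degenerate inputs
and observed a linear number of flips in extensive experiments. An implementation
with exact arithmetic is described by Eder, Held, and Palfrader~\cite{EHP}. We
know of no earlier superquadratic lower bound and of no subcubic upper bound.
Other methods compute straight skeletons in subquadratic time~\cite{EE}, and in
$O(n\log n)$ time for monotone polygons~\cite{BHHKP}; our bounds concern the
triangulation method.

For linearly moving points, Agarwal {\it et al.}~\cite{ABBGH} gave instances on
which every kinetic triangulation changes $\Omega(n^2)$ times. Kaplan, Rubin, and
Sharir~\cite{KRS} gave a randomized triangulation scheme whose expected number of
changes is within a polylogarithmic factor of this bound. Their scheme does not
simply wait for triangles to collapse.

We adapt two known combinatorial patterns. The first is a monotone path with
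$\Omega(n^{3/2})$ turns in an arrangement of $n$ lines. Paths of this length are
due to Sharir (see~\cite{EG}). Longer ones exist~\cite{BRSSS}, but we also need a
compatible assignment of depths to the lines. The second is the incidence pattern
of the points and axis-parallel lines of a high-dimensional grid. Patterns of
this kind underlie Chazelle's lower bound for range reporting~\cite{Cha} and the
$\Omega(n\log n/\log\log n)$ point--rectangle incidence bound of Basit
{\it et al.}~\cite{BCSTT}; see also~\cite{CH}. We prove the versions that we use.

\subsection{Our Results}

We prove the following lower bounds.

\begin{itemize}
\item For $n$ points moving at constant velocities, flipping edges only when
      triangles collapse can take $\Omega(n^{5/2})$ flips
      (Theorem~\ref{thm:free}). Thus, linearity of the motion, which is all that
      the cubic upper bound uses, cannot yield a near-quadratic bound.

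\item For polygons whose vertices move vertically with constant accelerations, we
      give a construction that forces superquadratically many flips from every
      initial triangulation and that tolerates small changes in the motion
      (Theorem~\ref{thm:profile}).

\item Our main result is that the Aichholzer--Aurenhammer algorithm can process
      $\Omega(n^2\log n/\log\log n)$ flip events (Theorem~\ref{thm:main}). The
      inputs are unweighted $x$-monotone polygons. The bound holds for every
      initial triangulation and on an open set of inputs, so it does not depend
      on degeneracies.
\end{itemize}

We do not determine the exact worst case; the upper bound remains $O(n^3)$.

\section{Freely Moving Points}

We begin with points whose trajectories are allowed to cross. This case shows in
a simple setting how we count flips.

\subsection{Definition}

A \emph{lazy triangulation} of a moving point set or polygon is a triangulation
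that is updated only by the following rule. When the vertex $b$ of a triangle
$abc$ reaches the relative interior of an interior edge $ac$, and $acd$ is the
other triangle on that edge, the edge $ac$ is replaced by $bd$. No triangle is
ever allowed to turn over. Since $bc$ is a side of the collapsing triangle, we
have:

\begin{lemma}\label{lem:rule}
In a lazy triangulation, an edge $ac$ is removed only when some vertex $b$ lies in
its relative interior, and $bc$ is an edge immediately after that flip.
\end{lemma}

Thus, starting with an edge $ac$, we can follow a sequence of edges incident to
$c$. We call the other endpoint of the current edge the \emph{holder} of $c$. When
$ac$ is flipped, the vertex $b$ of the lemma becomes the holder. Our constructions
make the holders of many vertices change many times.

For point sets, we keep all points inside a large triangle whose corners belong
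to the set. We also take the motion to be generic: no two points collide, and
collinearities are simple and occur at distinct times. The initial triangulation
then determines the whole process.

\subsection{A Lower Bound}

\begin{theorem}\label{thm:free}
There are sets of at most $n$ points moving at constant velocities that have a
lazy triangulation with $\Omega(n^{5/2})$ flips.
\end{theorem}

\begin{proof}
Let $g\ge2$ be an integer and $\eta=1/(4g)$. Time runs from $-\eta/2$ to
$g^2-1/2$. We use $g^2$ stationary \emph{targets} $c_i=(1,i)$. The other points,
apart from the enclosing triangle, are \emph{movers}. A mover has position
$(\varepsilon z(t),y(t))$, where its \emph{depth} $z$ and \emph{height} $y$ are
linear functions and $\varepsilon>0$ will be small. The first two kinds of movers
are
\[
\begin{array}{llll}
S_{p,j}:\quad & y=p+j\eta, & z=2j, & \quad 0\le p<g,\ 0\le j\le g;\\
K_{q,j}:\quad & y=t-qg-j\eta,\quad & z=2j+1, & \quad 0\le q<g,\ 0\le j<g.
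\end{array}
\]
Two movers of the same kind never have equal heights. The movers $K_{q,j}$ and
$S_{p,i}$ have equal heights only at time $qg+p+(i+j)\eta$, a multiple of $\eta$.

We describe a route that rides on one mover at a time. For each integer $T=qg+p$
with $0\le p,q<g$, it runs through
\[
S_{p,0},\ K_{q,0},\ S_{p,1},\ K_{q,1},\ \dots,\ K_{q,g-1},\ S_{p,g},
\]
switching at times $T,T+\eta,\dots,T+(2g-1)\eta$. Each switch is to a mover of
equal height and greater depth. The route then waits on $S_{p,g}$, whose depth
exceeds that of every $K_{q',j}$.

For $T<g^2-1$ we add a mover $L_T$ that takes the route to $S_{p',0}$, where
$p'=(p+1)\bmod g$. Put $T'=T+1-\eta/2$. At time $T'$, the mover $L_T$ has the
height of $S_{p,g}$ and depth $Z$. At time $T'+\lambda$, it has the height of
$S_{p',0}$ and depth $-1$. The route rides on $L_T$ between these two times. The
two heights differ, so for small $\lambda>0$ the height of $L_T$ lies in $[0,g]$
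only when $|t-T'|<\eta/4$. Hence $L_T$ has the same height as the route only
during its own ride. During that ride, other movers have the same height at
finitely many instants, and only $S_{p',0}$ does so at the last instant. We choose
$Z$ so large that $L_T$ has depth greater than $2g$ at all the earlier instants.

The route now has the following property. Whenever another mover has the same
height as the current one, it is the only such mover, and their vertical speeds
differ. Its depth is greater if the route switches to it, and smaller otherwise.

A mover $b$ lies in the relative interior of the segment from a mover $a$ to $c_i$
exactly when $z_b>z_a$ and
\[
y_b-y_a-\varepsilon\,\frac{(z_b-z_a)(i-y_a)}{1-\varepsilon z_a}=0 .
\]
As $\varepsilon\to0$, the left side and its derivative converge uniformly to those
of $y_b-y_a$. Fix a small $\varepsilon$, and start with a triangulation containing
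all the edges $S_{0,0}c_i$. By the property above and Lemma~\ref{lem:rule}, the
holder of each $c_i$ runs through the same sequence of movers as the route. All
the crossings involved are transversal, so this remains true after a small generic
perturbation of the motion. There are $4g^2+O(g)$ points, and at least $2g^3$
flips for each of the $g^2$ targets.
\end{proof}

\section{Parabolic Profiles}

The preceding construction does not apply to wavefronts. A wavefront vertex cannot
cross the path of another, as $L_T$ does, and a diagonal cannot cross the region
already swept. We now work in a model that has both restrictions. In exchange, we
allow the vertices to accelerate. Section~\ref{sec:polygons} shows how to remove
the acceleration.

\subsection{Definition}

A \emph{profile} is a sequence of points, moving continuously for $0\le t\le4$,
with two properties. Their $x$-coordinates are always strictly increasing along
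the sequence, and all the intermediate points always lie strictly below the
segment joining the first and last points. We call this segment the \emph{lid}.
The chain through the points and the lid bound a simple polygon, whose lazy
triangulations we study. Simultaneous flips may be performed in any order. A
profile is \emph{parabolic} if every $x$-coordinate is constant and every height
is a polynomial in $t$ of degree at most two.

We write $a\prec b$ if $a$ is to the left of $b$. For $a\prec b\prec c$, the
\emph{clearance} $\delta(a,b,c)$ is the height of the segment $ac$ at $x_b$, minus
$y_b$. It is positive when $b$ is below $ac$. The next lemma contains everything
that we need to know about the triangulation.

\begin{lemma}\label{lem:force}
The following hold at every stage of a lazy triangulation of a profile.
\begin{enumerate}
\item[(a)] If $ac$ is an edge, then $\delta(a,b,c)\ge0$ whenever
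  $a\prec b\prec c$. The edge can be flipped only when one of these clearances is
  zero.
\item[(b)] Let $p\prec b\prec q$, and let $c$ be a vertex with $c\prec p$ or
  $q\prec c$ that is joined to both $p$ and $q$. If $\delta(u,b,w)<0$ whenever
  $p\preceq u\prec b\prec w\preceq q$, then $c$ is joined to $b$.
\item[(c)] Let $ac$ be an edge and $a\prec v\prec c$. Suppose that $x_v-x_a$ and
  $x_c-x_v$ are both at least $(x_c-x_a)/5$, and that
  $\delta(a,w,c)>5\,\delta(a,v,c)$ for every other vertex $w$ between $a$ and $c$.
  Then $av$ and $vc$ are edges.
\end{enumerate}
\end{lemma}

\begin{proof}
No triangle turns over, so every edge lies in the closed polygon. Together with
Lemma~\ref{lem:rule}, this gives (a).

For (b), suppose that $c$ is not joined to $b$. Among the neighbors of $c$ from
$p$ to $q$, let $u$ be the last one before $b$ and $w$ the first one after $b$.
Then $ucw$ is a triangle, and its edge $uw$ contradicts (a).

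For (c), let $awc$ be the triangle below $ac$. If $v\prec w$, then at $x_v$ the
edge $aw$ lies below $ac$ by
\[
\delta(a,w,c)\,\frac{x_v-x_a}{x_w-x_a}\ \ge\ \frac{\delta(a,w,c)}{5}\ >\ \delta(a,v,c).
\]
So $v$ is above $aw$, contradicting (a). The case $w\prec v$ is symmetric. Hence
$w=v$.
\end{proof}

\subsection{A Schedule of Parabolas}

A holder that lies to the left of its target and is replaced in a flip can only be
replaced by a vertex farther to the right. We therefore want many long sequences
of vertices, each rising past its predecessor on the left, with every vertex
taking part in many sequences.

\begin{lemma}\label{lem:schedule}
For integers $k,\ell\ge2$ there are a linearly ordered set $A$ of size
$\ell k^{\ell-1}$, quadratic polynomials $g_a:[0,4]\to(-1,0)$ for $a\in A$, and
$k^\ell$ \emph{rounds}, as follows. Each round consists of elements
$a_1\prec\dots\prec a_\ell$ of $A$ and times $3<s_1<\dots<s_\ell<4$, and:
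\begin{enumerate}
\item[(i)] the intervals $[s_1,s_\ell]$ of different rounds are disjoint;
\item[(ii)] $g_{a_j}(t)>g_b(t)$ whenever $a_j\prec b$ and $s_1\le t\le s_j$;
\item[(iii)] $g_{a_j}(s_j)>g_b(s_j)$ whenever $a_1\preceq b\prec a_j$;
\item[(iv)] the first element of every round precedes the last element of every
  round.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=2k^2$. For $d\in\mathbb R^\ell$, put
\[
T(d)=4-\sum_{i=1}^{\ell}d_iB^{-i},\qquad H(d)=-\sum_{i=1}^{\ell}d_i^2B^{i}.
\]
There is one round for each $d\in\{1,\dots,k\}^\ell$. The corresponding times
$T(d)$ are distinct and lie in $(3,4)$.

Let $A$ consist of the words of length $\ell$ that have a star in one position and
digits from $\{1,\dots,k\}$ in the others. We compare two words at the
highest-numbered position where they differ, regarding the star as greater than
every digit. The element $a_j$ of round $d$ is obtained from $d$ by replacing
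$d_j$ with a star. Then $a_1\prec\dots\prec a_\ell$. Words with the star in
position $\ell$ come after all other words, which gives (iv).

For $e\in A$, let $e[r]$ be the vector obtained by replacing the star with a real
number $r$. The curve $r\mapsto(T(e[r]),H(e[r]))$ is the graph of an everywhere
negative quadratic polynomial $G_e$. In round $d$, the graph of $G_{a_j}$ passes
through $(T(d),H(d))$ with slope
\[
\sigma_j=2d_jB^{2j}.
\]
These slopes are positive and satisfy $\sigma_{j+1}>3\sigma_j$.

We claim that
\begin{equation}\label{eq:below}
G_e(T(d))<H(d)\qquad\text{if } a_1\prec e \text{ and } e\notin\{a_2,\dots,a_\ell\}.
\end{equation}
Let $e$ have its star in position $j$, choose $r$ with $T(e[r])=T(d)$, and write
$e'=e[r]$. We find a position $p$ such that $e'$ and $d$ agree above $p$ and
$(e'_p)^2-d_p^2\ge3$.

If $e$ differs from $d$ somewhere above $j$, let $p$ be the highest such position.
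Then $p\ge2$, so the comparison between $e$ and $a_1$ is decided at $p$. Thus
$e_p\ge d_p+1$, as required. Otherwise, let $p=j$. The equation $T(e')=T(d)$ gives
\[
r-d_j=\sum_{i<j}(d_i-e_i)B^{j-i}.
\]
This is a multiple of $B$. It is nonzero, because $e\ne a_j$ and base-$B$
expansions are unique. Hence $|r|\ge B-k\ge3k$, and again $r^2-d_j^2\ge3$. In both
cases,
\[
H(d)-H(e')\ \ge\ 3B^p-k^2\sum_{i<p}B^i\ \ge\ 3B^p-2k^2B^{p-1}\ >\ 0,
\]
which proves~\eqref{eq:below}.

It remains to separate the crossings within each round. For a word $e$ with its
star in position $j$, set $g_e(t)=G_e(t-j\eta)$, where $\eta>0$ is small. In round
$d$, set $s_j=T(d)+(j+\frac12)\eta$. For small $\eta$, these times lie in $(3,4)$
and satisfy (i). By~\eqref{eq:below} and continuity, (ii) and (iii) hold for every
$b$ outside the round. For the elements of the round and bounded $\zeta$, we have
\[
g_{a_j}(T(d)+\zeta\eta)=H(d)+\sigma_j(\zeta-j)\eta+O(\eta^2).
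\]
If $i>j$ and $\zeta\le j+\frac12$, then $\zeta-i$ is negative, so
$\sigma_i(\zeta-i)<\sigma_j(\zeta-i)\le\sigma_j(\zeta-j)-\sigma_j$. This gives
(ii). If $i<j$, then $\sigma_j>3^{j-i}\sigma_i\ge(2(j-i)+1)\sigma_i$, so
$\sigma_j/2>\sigma_i(j+\frac12-i)$. This gives (iii). Finally, we multiply all the
$g_e$ by one small positive constant, so that their values on $[0,4]$ lie in
$(-1,0)$.
\end{proof}

\subsection{The Construction}

Fix a schedule as in Lemma~\ref{lem:schedule} and an integer $m\ge2$. In each
round, the holders of $m$ targets will run through $a_1,\dots,a_\ell$. The main
task is to join the targets to $a_1$ at the start of the round. We do this with
just one additional vertex per round, which rises and then falls again.

The parabolic profile $Q_\varepsilon$ has the following vertices, from left to
right. The positive parameters $\rho$, $\theta$, and $\varepsilon$ are chosen
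below, in this order.

\begin{description}
\item[The left end] $o$ is fixed at $(-1,1)$.
\item[The runners] are the elements of $A$. The $i$th runner $a$ has
  $x$-coordinate $-\varepsilon^i$ and height $g_a(t)$.
\item[The starter] $f$ has $x$-coordinate $-\varepsilon^{|A|+1}$ and height
  $1-\rho-t$.
\item[The pistons,] one for each round, have distinct $x$-coordinates in $(1,2)$.
  Their heights are given by~\eqref{eq:piston}.
\item[The targets] $c_1,\dots,c_m$ are fixed at
  $c_i=(3-z_i,\ 1-3z_i-z_i^2)$, where $z_i=(m-i)/m$. The last one, $c_m=(3,1)$, is
  the right end of the lid.
\end{description}

We call the runners and the starter together the \emph{cluster}. The targets lie
on a strictly concave curve, with $x$-coordinates in $(2,3]$ and heights in
$(-3,1]$. The segment $c_ic_j$ has slope $3+z_i+z_j\in(3,5)$.

Choose $\rho$ so that $5\rho<1/(2m)$ and so that, in every round,
\begin{equation}\label{eq:rho}
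5\rho<g_{a_1}(s_1)-g_b(s_1)\qquad\text{for all runners } b\succ a_1 .
\end{equation}
This is possible by (ii). The heights in the cluster always lie in $(-4,1)$, and
the starter is below $-2$ for $t\ge3$.

Let $v$ be the piston of a round. Let $h_v\in(-1,1)$ be the height of the point at
$x_v$ that lies $\rho$ below the segment from $(0,g_{a_1}(s_1))$ to $c_m$. We set
\begin{equation}\label{eq:piston}
y_v(t)=h_v-(h_v+15)\Bigl(\frac{t-s_1}{\theta}\Bigr)^2 .
\end{equation}
The \emph{window} of the round is $[s_1-\theta,s_1+\theta]$. The piston is above
$-15$ in the interior of its window, at $-15$ at the two ends, and below $-15$ at
all other times. We choose $\theta$ so small that the intervals
$[s_1-\theta,s_\ell]$ are disjoint and contained in $(3,4)$, that
$s_1+\theta<s_2$ in every round, and that throughout each window
\begin{equation}\label{eq:window}
|g_{a_1}(t)-g_{a_1}(s_1)|<\rho
\quad\text{and}\quad
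y_{a_1}(t)>y_b(t)\ \text{ for all cluster vertices } b\succ a_1 .
\end{equation}
All vertices other than $o$ and $c_m$ stay below height~$1$, so $Q_\varepsilon$ is
a profile for $0<\varepsilon<1$.

\paragraph{Limiting Clearances.}
As $\varepsilon\to0$, every clearance converges, uniformly in $t$, to a limit
$\delta_0$. If the third vertex is a piston or a target, the limit is obtained by
placing the cluster on the line $x=0$. In particular,
\begin{equation}\label{eq:far}
\delta_0(u,b,w)=y_u-y_b
\qquad\text{if $u,b$ are in the cluster and $w$ is a piston or target.}
\end{equation}
If the third vertex $w$ is in the cluster, then
$(x_w-x_b)/(x_w-x_u)\le|x_b|/|x_u|\le\varepsilon$, and so
\begin{equation}\label{eq:near}
\delta_0(u,b,w)=y_w-y_b
\qquad\text{if $w$ is in the cluster.}
\end{equation}
In the limit, a segment from the cluster to a target has slope less than $5/2$.
Comparing it with the slope of $c_ic_j$ gives
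\begin{equation}\label{eq:targets}
\delta_0(a,c_i,c_j)>\frac1{2m}>5\rho
\qquad\text{if $a$ is in the cluster and $i<j$.}
\end{equation}

\subsection{Counting the Flips}

Call a profile with the same list of vertices \emph{$\xi$-accurate} if its
$x$-coordinates and clearances are always within $\xi$ of their limits above. The
following proofs use finitely many strict inequalities between limiting
quantities, each on a closed time interval. They therefore hold with a common
positive margin, and we take $\xi$ sufficiently small compared with that margin.
Fix any lazy triangulation of a $\xi$-accurate profile. The symbols $y_a$ continue
to denote the heights in $Q_\varepsilon$.

Call a time \emph{quiet} if it is not in the interior of a window. At a quiet
time, all pistons have height at most $-15$. By this and~\eqref{eq:targets}, no
piston or target lies in the relative interior of a segment from the cluster to a
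target. Consequently, \emph{during a quiet interval, a holder in the cluster
remains in the cluster and moves only to the right.}

\begin{lemma}\label{lem:reset}
Suppose that, at the start of the window of a round, some cluster vertex
$a'\succ a_1$ is joined to $c_m$. Then, at the end of the window, $a_1$ is joined
to every target.
\end{lemma}

\begin{proof}
Write $a=a_1$, and let $v$ be the piston of the round. At time $s_1-\theta$, both
$oc_m$ and $a'c_m$ are edges. By~\eqref{eq:window} and~\eqref{eq:near}, we have
$\delta_0(u,a,w)<0$ whenever $u\prec a\prec w\preceq a'$. So $ac_m$ is an edge, by
Lemma~\ref{lem:force}(b).

Throughout the window, $\delta_0(a,b,c_m)>0$ for every $b$ between $a$ and $c_m$.
For cluster vertices this follows from~\eqref{eq:window} and~\eqref{eq:far}, and
for targets from~\eqref{eq:targets}. For $v$ it follows from the choice of $h_v$
and the first inequality in~\eqref{eq:window}. The other pistons are below $-15$.
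Hence $ac_m$ remains an edge throughout the window.

At time $s_1$ we have $\delta_0(a,v,c_m)=\rho$. Every other vertex between $a$ and
$c_m$ has limiting clearance greater than $5\rho$. For runners and targets this is
\eqref{eq:rho} and~\eqref{eq:targets}, and for the starter and the other pistons
the clearance exceeds~$1$. The limiting $x$-coordinates of $a$ and $c_m$ are $0$
and $3$, and $1<x_v<2$. Thus Lemma~\ref{lem:force}(c) applies, and $av$ is an edge.

For the rest of the window, $a$ and $v$ have heights at least $-15$, so the other
pistons are strictly below $av$. The cluster vertices between $a$ and $v$ are also
strictly below it, by~\eqref{eq:window} and~\eqref{eq:far}. Hence $av$ and $ac_m$
are both edges at time $s_1+\theta$.

At that time, let $i<m$ and $v\preceq u\prec c_i\prec w\preceq c_m$. If $u$ is a
target, then $\delta_0(u,c_i,w)<0$ by concavity. If $u$ is a piston, then its
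height is at most $-15$, so $uw$ has slope greater than~$6$. Since $c_iw$ has
slope less than~$5$, we again get $\delta_0(u,c_i,w)<0$. By
Lemma~\ref{lem:force}(b), $a$ is joined to $c_i$.
\end{proof}

\begin{lemma}\label{lem:relay}
Suppose that $a_1$ is joined to a target $c$ at the end of the window of a round.
Then, between that time and $s_\ell$, at least $\ell-1$ edges from the cluster to
$c$ are flipped, and $a_\ell c$ is an edge at time $s_\ell$.
\end{lemma}

\begin{proof}
Follow the holder of $c$ through the quiet interval $[s_1+\theta,s_\ell]$,
starting with $a_1$. It suffices to show that the holder at time $s_j$ is $a_j$,
for $2\le j\le\ell$.

Suppose that at some time $t\le s_j$ the holder changes from $u\preceq a_j$ to
$b\succ a_j$. Then $\delta(u,b,c)=0$, so $y_b>y_u-\xi$ by~\eqref{eq:far}. Also,
either $u=a_j$ or $\delta(u,a_j,c)\ge0$, so $y_u>y_{a_j}-\xi$. It follows that
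$y_b>y_{a_j}-2\xi$. For small $\xi$, this contradicts (ii) if $b$ is a runner, and
it contradicts $y_f<-2$ if $b$ is the starter.

Thus the holder $u$ at time $s_j$ satisfies $a_1\preceq u\preceq a_j$. If
$u\ne a_j$, then (iii) and~\eqref{eq:far} give $\delta_0(u,a_j,c)<0$, contrary to
Lemma~\ref{lem:force}(a).
\end{proof}

\begin{theorem}\label{thm:profile}
For all integers $k,\ell,m\ge2$, there is a parabolic profile $Q$ with
$\ell k^{\ell-1}+k^\ell+m+2$ vertices and with its lid at height~$1$ that has the
following property. Every lazy triangulation of every profile sufficiently close
to $Q$, uniformly in $t$, undergoes at least $(\ell-1)k^\ell m$ flips.
\end{theorem}

\begin{proof}
Fix $\varepsilon$ so small that $Q=Q_\varepsilon$ is $(\xi/2)$-accurate. Then every
profile sufficiently close to $Q$ is $\xi$-accurate.

At time $0$, the starter has limiting clearance $\rho$ from the lid, and every
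other intermediate vertex has limiting clearance greater than $5\rho$. The
limiting $x$-coordinates of $o$, $f$, and $c_m$ are $-1$, $0$, and $3$. By
Lemma~\ref{lem:force}(c), every initial triangulation contains $fc_m$. All times
up to the first window are quiet, so the hypothesis of Lemma~\ref{lem:reset} holds
for the first round.

Whenever that hypothesis holds for a round, Lemmas~\ref{lem:reset}
and~\ref{lem:relay} give $\ell-1$ flips for each of the $m$ targets. These flips
remove edges with different targets as endpoints, so none is counted twice. The
lemmas also show that the last element of the round is joined to $c_m$ at time
$s_\ell$. The interval from then until the next window is quiet, so this holder
can only move to the right within the cluster. By (iv), the hypothesis holds for
the next round. Summing over the $k^\ell$ rounds proves the theorem.
\end{proof}

\section{Monotone Polygons}\label{sec:polygons}

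We now return to straight skeletons. A wavefront vertex whose edges have inward
unit normals $\nu_1$ and $\nu_2$ moves with the constant velocity $w$ given by
$\langle w,\nu_1\rangle=\langle w,\nu_2\rangle=1$. Until the first edge or split
event, the Aichholzer--Aurenhammer algorithm maintains a lazy triangulation of the
polygon bounded by the wavefront.

\subsection{Simulating Acceleration}

A lazy triangulation is unaffected by an orientation-preserving affine change of
coordinates, even one that varies with time. We use a varying shear to turn linear
motions into parabolic ones.

\begin{lemma}\label{lem:simulate}
Let $Q$ be a parabolic profile with $M\ge3$ vertices and with its lid at
height~$1$, and let $\omega>0$. There is a nonempty open set of $x$-monotone
polygons with $2M+3$ vertices that has the following property. For each of these
polygons and each initial triangulation, the flips performed before the first edge
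or split event include those of a lazy triangulation of a profile within uniform
distance $\omega$ of $Q$.
\end{lemma}

\begin{proof}
Translate $Q$ horizontally so that every vertex $p$ has $x_p\ge2$, and write its
height as $y_p(t)=\alpha_p+\beta_pt+\gamma_pt^2$. We choose a small $\mu>0$ and
then a large $D$. Implicit constants depend only on $Q$.

\paragraph{The Polygon.}
For each $p$ we create a reflex vertex, called a \emph{tip}, with initial position
and velocity
\[
(x_p,\ \mu^3\alpha_p)\qquad\text{and}\qquad w_p=(-\mu\gamma_p,\ x_p+\mu^2\beta_p).
\]
Since $|w_p|>1$, exactly two unit vectors $\nu$ satisfy
$\langle w_p,\nu\rangle=1$. We use them as the inward normals of the two edges at
the tip, which gives the tip the required velocity. As $\mu\to0$, the slopes of
these edges tend to $\pm\sqrt{x_p^2-1}$. The edges descend from the tip on both
sides, and the interior of the polygon lies above them.

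The facing edges of two consecutive tips meet at a convex vertex, called a
\emph{valley}. We end the two outermost edges at \emph{outer valleys}, at
horizontal distance~$1$ from the first and last tips. As $\mu\to0$, this chain
tends to a fixed $x$-monotone sawtooth, with its tips on the $x$-axis and its
valleys strictly below. We join the outer valleys to the \emph{corners} $(-D,1)$
and $(D,1)$, and join the corners by a horizontal edge. The result is an
$x$-monotone polygon with $2M+3$ vertices.

Let $\tau\in[0,4\mu]$ denote time for the wavefront. The tips have bounded speeds.
So do the valleys, because their angles are bounded away from zero. All of them
therefore move by $O(\mu)$, keep their left-to-right order, and stay below height
$1/2$. The top edge is at height $1-\tau>1/2$. The two edges leaving the outer
valleys for the corners keep their directions, so they still rise outward to meet
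the top edge. Hence no edge or split event occurs for $\tau\le4\mu$.

\paragraph{The Motion of the Tips.}
At time $\tau=\mu t$, apply the affine map
\[
(X,Y)\ \longmapsto\ \bigl(X,\ (Y-\tau X)/\mu^3\bigr).
\]
The tip of $p$ has $X=x_p-\mu^2\gamma_pt$ and
$Y=\mu x_pt+\mu^3(\alpha_p+\beta_pt)$. Its image is therefore
\[
\bigl(x_p-\mu^2\gamma_pt,\ \ \alpha_p+\beta_pt+\gamma_pt^2\bigr).
\]
For small $\mu$, the images of the tips form a profile at uniform distance less
than $\omega$ from $Q$. It remains to show that the boundary of this profile is
always part of the triangulation.

\paragraph{Forced Diagonals.}
A diagonal that is crossed by no other diagonal belongs to every triangulation.
Consider first the lid, which joins the first and last tips. At time $0$ it is a
horizontal diagonal, and all vertices between its ends lie strictly below it. A
diagonal crossing it would join one of these vertices to an outer valley or a
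corner, and would have to pass above an end of the lid. A segment to an outer
valley stays below the level of the lid. A segment to a corner has slope $O(1/D)$,
so for sufficiently large $D$ it also passes strictly below that end of the lid.
Thus the lid belongs to every initial triangulation.

Next, consider the diagonal between two consecutive tips. A diagonal crossing it
starts at the valley between them and passes above one of the two tips. Its slope
therefore exceeds~$1$ in absolute value. It cannot cross the lid, so it ends at
another tip or valley, at a horizontal distance $\Omega(1)$ beyond the tip that it
passes. That endpoint would have positive height $\Omega(1)$, whereas no tip or
valley is higher than $O(\mu^3)$. So these diagonals, too, belong to every initial
triangulation.

None of these diagonals is flipped for $\tau\le4\mu$. Only a vertex whose
$x$-coordinate lies between those of the endpoints could reach one. The valleys
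stay below all the tips, and the intermediate tips stay strictly below the lid
because their images form a profile. The triangles enclosed by the forced
diagonals therefore evolve as a lazy triangulation of that profile.

Finally, fix $\mu$ and $D$. The vertex velocities depend continuously on the
polygon. The absence of edge and split events, the distance from $Q$, and the
obstructions to crossing diagonals are all expressed by strict inequalities, at
time $0$ or on the compact interval $[0,4\mu]$. They persist for all sufficiently
close polygons.
\end{proof}

\subsection{The Number of Flip Events}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is an $x$-monotone simple polygon with at
most $n$ vertices on which the Aichholzer--Aurenhammer algorithm, started from any
triangulation, processes
\[
\Omega\!\left(\frac{n^2\log n}{\log\log n}\right)
\]
flip events before its first edge or split event. The same holds for every
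sufficiently small perturbation of the polygon.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest integer with $\ell^\ell\le n/8$, so that
$\ell=\Theta(\log n/\log\log n)$. Put $k=\lfloor(n/8)^{1/\ell}\rfloor$ and
$m=k^\ell$. Since $k\ge\ell$,
\[
k^\ell\ \le\ n/8\ <\ (k+1)^\ell\ \le\ (1+1/\ell)^\ell\,k^\ell\ <\ 3k^\ell .
\]
The profile of Theorem~\ref{thm:profile} has at most $3k^\ell+2$ vertices. Apply
Lemma~\ref{lem:simulate} to it, with $\omega$ small enough for the conclusion of
that theorem. The resulting polygons have at most $6k^\ell+7\le n$ vertices. From
any initial triangulation, each of them causes at least
\[
(\ell-1)\,k^{2\ell}\ \ge\ (\ell-1)\,(n/24)^2
\]
flip events.
\end{proof}

\end{document}
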